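\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\drawpolygon}{
\foreach \h in {0,1,2,3,4,5,11,12}
  {\coordinate (v\h) at ({-sqrt(\h*(12-\h))},\h);}
\foreach \h in {6,7,8,9,10}
  {\coordinate (v\h) at ({sqrt(\h*(12-\h))},\h);}
\draw[thick] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v11)--(v12)
  --(v10)--(v9)--(v8)--(v7)--(v6)--cycle;
\foreach \h in {1,2,3,4,5,11} {\node[left] at (v\h) {\scriptsize\h};}
\foreach \h in {6,7,8,9,10} {\node[right] at (v\h) {\scriptsize\h};}
\node[below] at (v0) {\scriptsize 0};
\node[above] at (v12) {\scriptsize 12};
}

\title{Rotation distance using walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n\geq 11$, the largest rotation distance between two binary trees
with $n$ internal nodes is $2n-6$.
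The known proofs of the lower bound use hyperbolic volumes, flows,
a long induction, or a weight function checked by computer.
We give a short proof by direct counting.
A sequence of rotations defines one walk on the integers for each node,
and each rotation is one step of one walk.
For a suitable pair of trees, the walks must average two steps each,
apart from six steps in all,
because a walk with a single step forces a detour on one of the next five.
\end{abstract}

\section{Introduction} \label{sec1}

\paragraph*{Background.}
Search trees are rebalanced by rotations, and the \emph{rotation distance}
between two binary trees is the least number of rotations
leading from one to the other.
Sleator, Tarjan and Thurston [1] showed that for $n$ internal nodes
this distance is at most $2n-6$ when $n\geq 11$.
Using hyperbolic volumes, they showed that the bound is attained for large $n$.
Mathieu and Thurston [2] outlined a combinatorial proof,
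in which weights on triangles are obtained from flow problems.
Dehornoy [3] gave a combinatorial lower bound of $2n-O(\sqrt n)$,
and Pournin [4] proved the exact result for every $n\geq 11$.
The shortest proof we know of is due to Doyle, Ellison and Wang [5],
who replaced the flows of [2] by one explicit weight function.

\paragraph*{Results.}
We give a new proof of the theorem in its full range,
with an explicit pair of trees for each $n$.

\begin{theorem}
For every $n\geq 11$, the maximum rotation distance
between binary trees with $n$ internal nodes is $2n-6$.
\end{theorem}

\paragraph*{The proof method.}
We pass to triangulations of a polygon and number the vertices by height.
Each vertex $b$, other than the lowest and the highest,
is the middle vertex of exactly one triangle.
As flips are performed, the top vertex of that triangle performs a walk,
and each flip advances exactly one walk.
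We choose the two triangulations so that the walk of $b$
must join $b+1$ to $b+5$.
If it does so in one step, then the next walk has to pass through $b+5$.
Following this obligation for at most five walks recovers the step saved.

\paragraph*{Comparing the methods.}
The proofs in [2] and [5] require an inequality
for every quadruple of vertices.
In [2] parts of this verification are deferred.
In [5] it is done by computer,
with a hand check of the quadruples containing a face of the sphere studied there.
Pournin's induction uses three families of pairs of triangulations
and a recursive inequality with four alternatives.
Our proof has no weight function, uses one pair of triangulations,
and needs no separate treatment of small cases.
Its only case distinction is in the few lines of lemma \ref{lemma4}.

Three ingredients come from earlier work.
Our two triangulations, glued along the polygon,
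form the sphere called $T_{n+2}$ in [5].
Indexing triangles by their middle vertices is familiar
from Cambrian lattices and spines [6,\,7].
The length of a walk is a count of the kind used in [4]
(see section \ref{sec6}).
What is new is the counting argument
of sections \ref{sec4} and \ref{sec5}.

\paragraph*{Plan of the paper.}
Section \ref{sec2} recalls the translation into flips and the upper bound,
and describes the effect of one flip.
Section \ref{sec3} constructs the two triangulations.
Section \ref{sec4} defines the walks, and section \ref{sec5} counts their steps.
Section \ref{sec6} contains some remarks.

\section{Preliminaries: triangulations and tops} \label{sec2}

\subsection{From trees to triangulations} \label{sec2.1}

A triangulation of a convex $(n+2)$-gon has $n$ triangles and $n-1$ diagonals.
A \emph{flip} removes a diagonal and inserts the other diagonal
of the resulting quadrilateral.
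Fix a side of the polygon, and root the dual tree of each triangulation
at that side.
This is the standard bijection between triangulations
and binary trees with $n$ internal nodes,
under which flips correspond to rotations [1].
So it is enough to study flips.

\subsection{The upper bound} \label{sec2.2}

We recall the argument of [1].
The diagonals of two triangulations have $4(n-1)$ ends in total.
For $n\geq 11$ this exceeds $3(n+2)$,
so some vertex $v$ carries at least four of these ends.
Unless a triangulation is the fan at $v$,
it has a triangle at $v$ whose opposite side is a diagonal,
and flipping that diagonal adds a diagonal at $v$.
Taking both triangulations to the fan therefore costs at most
$2(n-1)-4=2n-6$ flips.

\subsection{The top of a vertex} \label{sec2.3}

Draw the convex polygon with its vertices at heights $0,1,\ldots,n+1$,
and name each vertex by its height.
Each of $1,\ldots,n$ lies on the left or on the right of the polygon;
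we choose these sides in section \ref{sec3}.
We write triangles as $(a,b,c)$ with $a<b<c$,
and call $b$ the \emph{middle} vertex.

In any triangulation, each $b\in\{1,\ldots,n\}$
is the middle vertex of exactly one triangle $(a,b,c)$.
Indeed, no edge is horizontal, so the horizontal ray from $b$ into the polygon
starts inside exactly one triangle at $b$,
and it starts inside such a triangle precisely when $b$ is its middle vertex.
We call $c$ the \emph{top} of $b$.

\begin{lemma} \label{lemma1}
Let a flip take place in the quadrilateral with vertices $a<b<c<d$.
Then the top of $b$ changes from $c$ to $d$ or from $d$ to $c$,
and no other top changes.
The top of $c$ is $d$, both before and after the flip.
\end{lemma}

\noindent{\bf Proof.}
Apply the preceding observation to the quadrilateral.
Each of its two triangulations has one triangle with middle vertex $b$
and one with middle vertex $c$, and they have no triangle in common.
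Hence the flip exchanges $(a,b,c)$ with $(a,b,d)$,
and $(a,c,d)$ with $(b,c,d)$. \qed

\section{Choosing the triangulations} \label{sec3}

Call an integer \emph{left} if it is congruent to $1,2,3,4$ or $5$ modulo $10$,
and \emph{right} otherwise.
Let $P$ be a convex polygon as in section \ref{sec2.3},
with each of $1,\ldots,n$ on the side so named.
Put
\[
b^+=\min(b+5,\,n+1).
\]

\begin{lemma} \label{lemma2}
There are two triangulations $U$ and $V$ of $P$ such that,
for each $b\in\{1,\ldots,n\}$,
the top of $b$ is $b+1$ in one of them and $b^+$ in the other.
\end{lemma}

\noindent{\bf Proof.}
First place every integer, at its own height,
on the left or right edge of an infinite vertical strip.
Let
\[
A_b=(b-1,\,b,\,b+5),\qquad B_b=(b-5,\,b,\,b+1).
\]
The ten triangles $A_1,B_6,A_2,B_7,\ldots,A_5,B_{10}$ are
\begin{gather*}
(0,1,6),\ (1,6,7),\ (1,2,7),\ (2,7,8),\ (2,3,8),\\
(3,8,9),\ (3,4,9),\ (4,9,10),\ (4,5,10),\ (5,10,11).
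\end{gather*}
They form a zig-zag filling the strip
between the segments $\{0,1\}$ and $\{10,11\}$.
By periodicity, the $A_b$ with $b$ left and the $B_b$ with $b$ right
tile the strip.
Adding $5$ to all labels exchanges left and right,
so the $B_b$ with $b$ left and the $A_b$ with $b$ right form a second tiling.

In each tiling, keep the triangles with $1\leq b\leq n$.
Replace every label below $0$ by $0$,
and every label above $n+1$ by $n+1$.
In the cyclic order around the strip (up the left edge, down the right edge),
this collapses two arcs to points and gives the cyclic order of $P$.
Two chords cross only when they have four distinct ends
which alternate in the cyclic order, so no crossing is created.

Each tiling thus gives $n$ triangles of $P$,
with middle vertices $1,\ldots,n$ and with no crossing sides.
They belong to a common triangulation, and being $n$ in number
they are all of it.
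Call the two triangulations $U$ and $V$ (figure \ref{fig1}).
The top of $b$ is $b^+$ in the one that uses $A_b$,
and $b+1$ in the one that uses $B_b$. \qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.38]
\drawpolygon
\draw (v6)--(v1)--(v7)--(v2)--(v8)--(v3)--(v9)--(v4)--(v10)--(v5);
\draw (v10)--(v11);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.38]
\drawpolygon
\foreach \h in {2,3,4,5} {\draw (v0)--(v\h);}
\foreach \h in {6,7,8,9} {\draw (v12)--(v\h);}
\draw (v5)--(v6)--(v11);
\end{tikzpicture}
\caption{The triangulations $U$ (left) and $V$ (right) for $n=11$.}
\label{fig1}
\end{figure}

\section{Defining the walks} \label{sec4}

Fix any sequence of flips from $U$ to $V$.
For $1\leq b\leq n$, list the successive tops of $b$,
making a new entry only when the top changes.
This is the \emph{walk} $W_b$.
Its entries are the vertices it \emph{visits},
two consecutive entries form a \emph{step},
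and $\ell_b$ denotes the number of steps.
By lemma \ref{lemma2}, the ends of $W_b$ are $b+1$ and $b^+$.
Its direction will not matter, so we write it starting from $b+1$.

\begin{lemma} \label{lemma3}
The number of flips is $\ell_1+\cdots+\ell_{n-1}$.
If some walk has a step between $c$ and $d$, where $c<d$,
then $W_c$ visits $d$.
\end{lemma}

\noindent{\bf Proof.}
By lemma \ref{lemma1}, a flip on $a<b<c<d$ contributes exactly one step.
This step belongs to $W_b$, where $b\leq n-1$, and is between $c$ and $d$.
At that moment the top of $c$ is $d$. \qed

\section{Counting the steps} \label{sec5}

\subsection{One short walk forces a long one} \label{sec5.1}

Assume $n\geq 5$, and define the \emph{surplus} of $W_b$ by
\[
s_b=\begin{cases}
\ell_b-2 & \text{if } 1\leq b\leq n-5,\\
\ell_b-1 & \text{if } n-4\leq b\leq n-1.
\end{cases}
\]
By lemma \ref{lemma3}, the number of flips is
\begin{equation} \label{eq1}
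2n-6+(s_1+\cdots+s_{n-1}).
\end{equation}
For $b\leq n-1$ the ends of $W_b$ differ, so $\ell_b\geq 1$.
Thus a negative surplus occurs in only one way:
$b\leq n-5$, $W_b=(b+1,\,b+5)$ and $s_b=-1$.

\begin{lemma} \label{lemma4}
If $s_b<0$, then $s_b+\cdots+s_j\geq 0$ for some $j$ with $b<j\leq n-1$.
\end{lemma}

\noindent{\bf Proof.}
Let $d=b+5$, so that $d\leq n$ and $W_b=(b+1,d)$.
By lemma \ref{lemma3}, $W_{b+1}$ visits $d$.

Take $i=b+1,\,b+2,\,b+3$ in turn, knowing that $W_i$ visits $d$.
Since $i+1<d<i^+$, we have $\ell_i\geq 2$, and so $s_i\geq 0$.
If $s_i>0$, we stop and take $j=i$.
Otherwise $i\leq n-5$ and
\[
W_i=(i+1,\ d,\ i+5).
\]
By lemma \ref{lemma3}, the first step makes $W_{i+1}$ visit $d$,
and the second makes $W_d$ visit $i+5$.

If we have not stopped, then $s_{b+1}=s_{b+2}=s_{b+3}=0$ and $d+3\leq n$.
Moreover $W_d$ visits the four distinct vertices $d+1,\,d+2,\,d+3,\,d^+$,
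so $s_d\geq 1$.
If $s_{b+4}\geq 0$, take $j=d$.
If $s_{b+4}=-1$, then $W_{b+4}=(d,\,d+4)$ with $d+4\leq n$.
Then $W_d$ also visits a fifth vertex, $d+4<d^+$,
so $s_d\geq 2$, and again $j=d$ works. \qed

\subsection{The lower bound} \label{sec5.2}

Cut $1,\ldots,n-1$ into consecutive intervals, starting from $1$.
If the first unused index $b$ has $s_b\geq 0$, take the interval $\{b\}$.
Otherwise take the interval $\{b,\ldots,j\}$ given by lemma \ref{lemma4}.
Every interval has nonnegative total surplus,
so by (\ref{eq1}) there are at least $2n-6$ flips.
Together with section \ref{sec2.2}, this proves the theorem. \qed

\section{Comments} \label{sec6}

The baseline subtracted in section \ref{sec5.1} comes from the upper bound.
In the fan at $n+1$ every top equals $n+1$,
and $\ell_b-s_b$ is the length of the shortest walk
from $b+1$ to $b^+$ through $n+1$.

The proof also shows why the number $5$ is the right one.
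If the walk of $b$ joined $b+1$ to $\min(b+k,n+1)$,
the baseline would add up to $2n-k-1$, so we want $k$ small.
For $k=4$, however, the argument of lemma \ref{lemma4} only forces $W_d$
through $d+1$, $d+2$ and $d+4$, which yields no surplus.

If the vertices $0,\ldots,b-1$ are merged into one,
then $\ell_b$ counts the flips that change the triangle
on the side joining this vertex to $b$.
Such counts drive the induction in [4],
where vertices are deleted and the smaller pairs are analyzed in turn.
Here all the counts are read from a single flip sequence,
and lemma \ref{lemma3} relates them directly.

Finally, the weight function of [5] proves more than the theorem on rotations:
it gives the lower bound $2n-6$ for every filling of the sphere $T_{n+2}$
by tetrahedra, even a fractional one.
Our argument concerns flip sequences, and we make no claim about such fillings.

\section*{References}

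\noindent
[1] D. D. Sleator, R. E. Tarjan and W. P. Thurston.
\textit{Rotation distance, triangulations, and hyperbolic geometry},
J. Amer. Math. Soc. 1, 1988, 647--681.

\noindent
[2] C. Mathieu and W. P. Thurston.
\textit{Rotation distance using flows},
extended abstract, 1992; arXiv:2409.17905.

\noindent
[3] P. Dehornoy.
\textit{On the rotation distance between binary trees},
Adv. Math. 223, 2010, 1316--1355.

\noindent
[4] L. Pournin.
\textit{The diameter of associahedra},
Adv. Math. 259, 2014, 13--42.

\noindent
[5] P. Doyle, M. Ellison and Z. Wang.
\textit{Filling a triangulation of the 2-sphere},
arXiv:2303.10773, version of 17 May 2025.

\noindent
[6] N. Reading.
\textit{Cambrian lattices},
Adv. Math. 205, 2006, 313--353.

\noindent
[7] C. Lange and V. Pilaud.
\textit{Associahedra via spines},
Combinatorica 38, 2018, 443--486.

\end{document}
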